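\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Tilings of the sphere by congruent discs: at most four edge shapes and five essential corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for all tilings of the sphere by congruent topological discs, with no convexity, smoothness or edge-to-edge assumption. Apart from finitely many sliding arcs, the boundary of the tile is canonically divided into arcs that are matched whole. These arcs have at most $4$ shapes, of which at most $3$ are not straight. For a polygon with any number of sides, all angles at vertices are sums of at most $5$ essential angles. For recurrent tilings of the plane, periodic or not, there are at most $5$ shapes and $6$ essential angles, and both bounds are sharp.
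\end{abstract}

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent polygons are now classified. The work began with the triangles of Sommerville \cite{so} and Ueno--Agaoka \cite{ua}, and was finished in several series of papers on quadrilaterals and pentagons, see \cite{lqwx,cly,wy}. It rests on two facts: the tile has at most five corners, and it has at most three different edge lengths. The quadrilaterals with three lengths are the $a^2bc$-quadrilaterals of Liao, Qian, Wang and Xu \cite{lqwx}. Current work goes beyond this setting one kind of tile at a time. Examples are non-edge-to-edge tilings by isosceles triangles \cite{da}, and side-to-side tilings by curvilinear triangles \cite{jlwwy} and by most curvilinear polygons \cite{sy}.

A general monohedral tiling seems to have neither of the two properties. The tile may have any number of sides of any shapes, and different tiles may carry the vertices at entirely different places. In the plane, a short description of the boundary is known for isohedral tilings \cite{hk} and for tilings by translations \cite{bn}, but aperiodic monotiles \cite{smkg} lie outside both classes. We show that both facts do survive in general, once edges and corners are defined by the tiling itself.

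Let $T$ be the prototile, a closed topological disc. A \emph{placement} is any isometry $g$ such that $gT$ is a tile, and a \emph{vertex} is a point in at least three tiles. The set of \emph{cut points} is the smallest $V\subset\pa T$ such that, for all placements $g,g'$ and all $p,q\in\pa T$,
\begin{itemize}
\item if $gp$ is a vertex, then $p\in V$;
\item if $gp=g'q$ and $p\in V$, then $q\in V$.
\end{itemize}
A \emph{block} is a component of $\pa T\setminus\overline V$. It is \emph{straight} if it is a geodesic arc, and \emph{bent} otherwise. A \emph{sliding arc} is a component of $\overline V$ with more than one point. The \emph{corner} at a cut point is the part of $T$ near that point, together with the blocks ending there. Two corners are \emph{complementary} if copies of them fit together to fill a neighborhood of the point, with their blocks matched.

For example, turn one hemisphere of a thin bipyramid tiling along the equator. A shift by $\frac1k$ of the base of the triangle divides the base into $k$ equal blocks. A shift by an irrational fraction makes the base a sliding arc.

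\begin{theorem*}
Suppose the sphere is tiled by $f\ge3$ congruent topological discs.
\begin{enumerate}
\item There are finitely many blocks and sliding arcs. The blocks fall into at most $4$ congruence classes, and the bent blocks into at most $3$.
\item Suppose the tile is a polygon, or there is no sliding arc. Discard the self-complementary corners, and cancel complementary corners in pairs. Then $n\le5$ corners remain, and every corner of the tile is composed of copies of these. For a polygon, their angles add up to $(n-2+\frac4f)\pi$.
\item If there is no sliding arc, then all isometries from one tile to another lie in a group generated by $10$ isometries.
\end{enumerate}
The same holds for recurrent tilings of the plane, with at most $5$ classes of blocks, bent or not, with $n\le6$ and angle sum $(n-2)\pi$, and with $12$ generators.
\end{theorem*}

The \emph{corona} of a tile consists of the tile and all tiles meeting it. We call a tiling of the plane \emph{recurrent} if it has finitely many coronas up to congruence, and each of them occurs in every sufficiently large disc. Periodic tilings are recurrent. If a tiling has finitely many coronas and one of them misses arbitrarily large discs, then a limit of moved copies of the tiling omits that corona. Hence any tile that has a tiling with finitely many coronas, such as the hat of \cite{smkg}, has a recurrent one.

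The bound $3$ for bent blocks and the bound $n\le 5$ are attained on the sphere, and so are the bounds $5$ and $6$ in the plane. The theorem is special to one prototile: two prototiles already allow arbitrarily many shapes of blocks. It is not a classification, since it bounds neither the number of blocks nor the lengths of sliding arcs. We also do not know whether $4$ classes really occur on the sphere.

The proof cancels complementary corners that lie at different vertices, by splicing those vertices together. The corners that survive satisfy the vertex counting of an edge-to-edge tiling. Those with a block have \emph{integer} multiplicities, because all tiles are congruent. This is what controls even a vertex that occurs only once. Counting matching boundary features is an old device, see \cite{ma,klv}. Our use of integrality was suggested by Calegari's positively immersed surfaces \cite{ca}, and the bound on shapes is similar in spirit to the rank bounds of Louder and Wilton \cite{lw} for one-relator groups. We use no result from these papers.

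\subsubsection*{Outline of the Paper}

Section \ref{basic} sets up vertices, blocks and corners. Section \ref{essential} carries out the cancellation and proves part 2. Section \ref{edges} proves part 1. Section \ref{motions} proves part 3, restricts the rotational symmetries of a tile, and gives the examples.

\section{Basic Facts}\label{basic}

We treat the sphere and the plane together. Put $\kappa=\frac2f$ for the sphere and $\kappa=0$ for the plane.

\subsection*{Vertex}

A tiling by congruent discs is locally finite. Three tiles have at most two common points, since otherwise arcs inside the tiles would embed $K_{3,3}$. So each tile contains finitely many vertices. Every other boundary point lies in exactly two tiles, and these two stay the same along each component of the boundary minus the vertices. A tile with fewer than two vertices would share its whole boundary with one other tile, which happens only for the sphere with $f=2$. Therefore the tiling is a cell decomposition, and a vertex in $d\ge3$ tiles has degree $d$.

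On the sphere, the number \emph{per tile} of some kind of object is the total number divided by $f$. In the plane, we fix a sequence of round discs of radius $R\to\infty$ along which the proportion of each corona converges, and take the limit. By recurrence, whatever occurs in some corona has a positive number per tile.

Let $v_d$ be the number per tile of vertices of degree $d$. Then
\begin{equation}\label{euler}
\sum_{d\ge3}(d-2)v_d=2-2\kappa .
\end{equation}
On the sphere this is Euler's formula. In the plane, we apply Euler's formula to the tiles meeting the disc of radius $R$. Their number has order $R^2$, while the boundary and the holes of their union contribute $O(R)$.

\subsection*{Edge}

We allow all placements, so $V$ is invariant under the symmetries of $T$. Thus each tile has well defined cut points and blocks. A point common to two tiles is a cut point of both or of neither.

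\begin{lemma}\label{block}
A block of one tile is a block of exactly one other tile. Only finitely many blocks of $T$ are congruent to a given one. The two ends of a block are cut points.
\end{lemma}

\begin{proof}
A block $B$ of a tile contains no vertex, so it lies along a single other tile. It is an open arc without cut points of that tile, so it is contained in a block of that tile. Exchanging the two tiles gives equality.

The second statement holds because a Jordan curve contains only finitely many disjoint arcs of any fixed positive diameter.

Suppose an end $x$ of a block $B\subset \pa T$ is not in $V$. Let $O$ be the class of $x$ for the equivalence relation generated by $p\sim q$ when $gp=g'q$. Then $O\cap V=\emptyset$, so each $gy$ with $y\in O$ lies in exactly two tiles. By the first statement, every point of $O$ is an end of a block congruent to $B$. Hence $O$ is finite.

There are finitely many coronas, so there is $r>0$ such that the ball of radius $r$ around any such $gy$ meets only the two tiles containing $gy$. Let $U$ be the set of points of $\pa T$ at distance less than $r$ from $O$. Then $U$ is a union of equivalence classes, and no point of $U$ is placed at a vertex. By the minimality of $V$, we get $U\cap V=\emptyset$. This contradicts $x\in\overline V$.
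\end{proof}

An \emph{arm} is a copy of a block with one end marked, and its \emph{type} is its congruence class. A block is \emph{reversible} if its two arms have the same type. Straight blocks are reversible.

\begin{lemma}\label{arm}
A bent arm has no symmetry besides the identity. A straight arm has exactly one more, the reflection in the geodesic containing it.
\end{lemma}

\begin{proof}
A symmetry $\sigma$ restricts to an increasing homeomorphism of the closed arc, so $\sigma^jy$ converges for each $y$ on the arc. The distance from $\sigma^jy$ to $\sigma^{j+1}y$ does not depend on $j$, and is therefore zero. Thus $\sigma$ fixes the arc pointwise.
\end{proof}

\subsection*{Angle}

Formally, the corner $C$ at a cut point $p$ consists of the apex $p$, the germ of the tile at $p$, and the blocks ending at $p$. Each of its two sides either starts with a block, which gives an arm marked at $p$, or does not. In the second case we say that side has an arm of type $0$. The \emph{complement} $\bar C$ has the same apex and blocks, with the germ replaced by the closure of its complement. We use the same letter for a corner and its congruence class, which we call its type.

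By Lemma \ref{block}, the two corners at a cut point that is not a vertex are complements of each other, and consecutive corners at a vertex have the same arm on their common side.

Let $\mc C$ be the finite set consisting of the types that occur at vertices, and their complements. The cut points with corner type in $\mc C$ satisfy both conditions defining $V$. So \emph{every corner of $T$ has its type in $\mc C$}.

In particular, on a $C^2$ part of a sliding arc, the curvature takes finitely many values on a dense set and is constant. So the sliding arcs of a piecewise $C^2$ tile consist of circular and geodesic arcs.

For a general disc we measure angles by area, following a remark in \cite{jlwwy}.

\begin{lemma}\label{size}
There are numbers $s(C)>0$ for $C\in\mc C$, such that $s(C)+s(\bar C)=2\pi$, and the values at each vertex add up to $2\pi$. For a polygon, $s(C)$ is the usual angle.
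\end{lemma}

\begin{proof}
Represent each type by a disc $D$, and let $B_r$ be the ball of radius $r$ around the apex. Put
\[
s(C)=2\pi\,\frac{\operatorname{area}(D^\circ\cap B_r)+\frac12\operatorname{area}(\pa D\cap B_r)}{\operatorname{area}(B_r)}>0 .
\]
Each of the finitely many required equalities holds for all small $r$, because a boundary point other than a vertex lies in exactly two tiles. Fix one $r$ that works for all of them.
\end{proof}

\section{Essential Corners}\label{essential}

For $C\in\mc C$, let $m(C)$ be the number of corners of type $C$ in $T$. Let $\nu(C)$ be the number per tile of corners of type $C$ that lie at vertices. By the definition of $\mc C$,
\begin{equation}\label{positive}
\nu(C)+\nu(\bar C)>0 .
\end{equation}
We put
\[
e(C)=\max\{\nu(C)-\nu(\bar C),\,0\},\qquad n=\sum_{C\in\mc C}e(C),
\]
and call $C$ \emph{essential} if $e(C)>0$. A self-complementary corner is not essential.

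\begin{lemma}[Integrality Lemma]\label{integer}
If $m(C)$ and $m(\bar C)$ are finite, then
\[
\nu(C)-\nu(\bar C)=m(C)-m(\bar C).
\]
Consequently $e(C)$ is an integer whenever $C$ has a block. If the tile is a polygon or $V$ is finite, then all $e(C)$ are integers.
\end{lemma}

\begin{proof}
There are $m(C)-\nu(C)$ corners of type $C$ per tile away from the vertices. Each faces a corner of type $\bar C$, and conversely. So $m(C)-\nu(C)=m(\bar C)-\nu(\bar C)$.

If $C$ has a block, then $m(C)$ and $m(\bar C)$ are finite by Lemma \ref{block}. They are also finite if $V$ is finite, or if the tile is a polygon and $s(C)\ne\pi$. The remaining corners of a polygon are flat and have no block, so they are self-complementary.
\end{proof}

Thus in part 2 of the Theorem, exactly $e(C)$ corners of type $C$ survive the cancellation. For example, if the cut points of a polyomino are its boundary lattice points, then four right angles survive.

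We say a corner is \emph{composed} of corners $C_1,\dots,C_j$ with the same apex if they tile it near the apex in this order, consecutive ones have the same arm on their common side, and the two outer arms are the arms of the given corner.

\begin{proposition}\label{compose}
Every $C\in\mc C$ is composed of copies of essential corners. There are finitely many blocks and sliding arcs.
\end{proposition}

\begin{proof}
We use induction on $s(C)$, which takes finitely many values. Suppose $C$ is not essential. Then $\nu(\bar C)\ge\nu(C)$, and \eqref{positive} gives $\nu(\bar C)>0$. So $\bar C$ occurs at a vertex. The other corners at this vertex compose a copy of $C$. There are at least two of them, so each has a smaller value of $s$, and the induction applies.

It follows that every arm of $T$ is congruent to an arm of an essential corner. Hence there are finitely many classes of blocks, and finitely many blocks by Lemma \ref{block}. Their complement $\overline V$ then has finitely many components.
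\end{proof}

In particular, $V$ is finite if there is no sliding arc.

Consider the graph whose \emph{nodes} are the arm types occurring in $T$, and in which each $C\in\mc C$ is an edge joining the types of its two arms. Note that $C$ and $\bar C$ join the same nodes. A \emph{star} is a closed walk $S$ in this graph of length $|S|\ge3$, along which the values of $s$ add up to $2\pi$. There are finitely many stars because $s>0$, and every vertex of the tiling gives one. We write $\#_CS$ for the number of times $C$ appears in $S$.

The next proposition is the key step. It gives the essential corners a weighted version of the anglewise vertex combination used in \cite{lqwx,wy}.

\begin{proposition}\label{splice}
There are weights $\mu(S)\ge0$ on the stars such that
\begin{align}
\sum_S\mu(S)\,\#_CS&=e(C)\quad\text{for all }C\in\mc C,\label{avc}\\
\sum_S\mu(S)\,(|S|-2)&=2-2\kappa.\label{excess}
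\end{align}
\end{proposition}

\begin{proof}
Consider all weights $\mu\ge0$ satisfying \eqref{excess} and
\begin{equation}\label{net}
\sum_S\mu(S)\,(\#_CS-\#_{\bar C}S)=\nu(C)-\nu(\bar C)\quad\text{for all }C\in\mc C .
\end{equation}
By \eqref{euler}, the numbers per tile of the actual vertices give such weights. By \eqref{excess} and $|S|\ge3$, the set of such weights is compact. Choose $\mu$ in it with the least total $\sum_S\mu(S)$.

Suppose $S$ contains $C$, $S'$ contains $\bar C$, and both stars have positive weight. We allow $S=S'$ and $C=\bar C$. Delete one $C$ from a copy of $S$, and one $\bar C$ from a separate copy of $S'$. The two remaining walks have the same pair of end nodes, so they join into a closed walk $S''$. Its values of $s$ add up to
\[
(2\pi-s(C))+(2\pi-s(\bar C))=2\pi,
\]
and
\[
|S''|-2=(|S|-2)+(|S'|-2).
\]
So $S''$ is a star. For small $\varepsilon>0$, subtract $\varepsilon$ from $\mu(S)$, subtract $\varepsilon$ from $\mu(S')$, and add $\varepsilon$ to $\mu(S'')$. This preserves \eqref{excess} and \eqref{net}, and lowers the total by $\varepsilon$, a contradiction.

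Therefore the stars of positive weight use no self-complementary corner, and at most one corner from each pair $C,\bar C$. Then \eqref{net} becomes \eqref{avc}.
\end{proof}

\begin{proof}[Proof of part 2 of the Theorem]
Adding \eqref{avc} over $C$ and using $|S|\le3(|S|-2)$, we get
\[
n=\sum_S\mu(S)|S|\le6-6\kappa .
\]
By Integrality Lemma, $n$ is an integer. So $n\le5$ on the sphere and $n\le6$ in the plane. Moreover, \eqref{excess} gives $2\sum_S\mu(S)=n-2+2\kappa$. Therefore
\[
\sum_Ce(C)s(C)=2\pi\sum_S\mu(S)=(n-2+2\kappa)\pi .
\]
The remaining statement is Proposition \ref{compose}.
\end{proof}

\section{Edge Shapes}\label{edges}

In this section the tile is again an arbitrary disc. We use two graphs without loops.
\begin{itemize}
\item The nodes of $L$ are the arm types occurring in $T$. Each corner $C$ with arms of different types gives $e(C)$ parallel edges between these types. Such a corner has a block, so $e(C)$ is an integer.
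\item The graph $L'$ is obtained from $L$ by merging the straight arm types and the type $0$ into one node, and deleting the loops this creates.
\end{itemize}
The \emph{rank} of a graph is the number of nodes minus the number of components. It is also the number of edges minus the dimension of the cycle space.

\begin{lemma}\label{connected}
The number of classes of blocks is at most $1+\operatorname{rank}L$. The number of classes of bent blocks is at most $1+\operatorname{rank}L'$.
\end{lemma}

\begin{proof}
Let $u$ be the number of classes of non-reversible blocks. For each of them, add to $L$ an edge joining its two arm types. We claim the new graph is connected. By Proposition \ref{compose}, the two arm types of any corner of $T$ lie in the same component of $L$. Two consecutive blocks on $\pa T$ either meet at a corner, or are separated by a sliding arc. In the second case, each of them ends at a corner whose other arm has type $0$. Going once around $\pa T$ proves the claim.

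So $L$ has at most $u+1$ components, and the same is true of $L'$. If $L$ has $k$ nodes, then the number of classes of blocks is at most $k-u\le1+\operatorname{rank}L$. All non-reversible blocks are bent, so the same count works for $L'$.
\end{proof}

\begin{lemma}\label{rank}
In $L$ or in $L'$, suppose $t$ edges lie on triangles and $t'$ edges do not. Then
\begin{equation}\label{budget}
2t+3t'\le12-12\kappa,
\end{equation}
and the rank of the graph is at most $4-4\kappa$.
\end{lemma}

\begin{proof}
Give an essential corner the cost $\frac13$ if its edges lie on triangles, the cost $\frac12$ if it gives edges that do not, and the cost $0$ if it gives no edge. A star $S$ of positive weight consists of essential corners, and we claim it costs at most $|S|-2$.

If $|S|\ge4$, then the cost is at most $\frac12|S|\le|S|-2$. If $|S|=3$ and all three corners give edges, then these form a triangle and the cost is $1$. If $|S|=3$ and at most two corners give edges, then the cost is at most $1$. This proves the claim. By Proposition \ref{splice}, we get $\frac t3+\frac{t'}2\le2-2\kappa$, which is \eqref{budget}.

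Now choose triangles one after another, each containing an edge not in the earlier ones, until all $t$ edges are covered. We obtain at least $\frac t3$ independent cycles. So the rank is at most $\frac23t+t'\le4-4\kappa$.
\end{proof}

The rank is an integer, so it is at most $3$ on the sphere and at most $4$ in the plane. By Lemma \ref{connected}, there are at most $4$ and $5$ classes of blocks, respectively. For bent blocks on the sphere, we need one more fact. The first half of its proof is the side counting of \cite{jlwwy,sy}.

\begin{lemma}[Parity Lemma]\label{parity}
Every node of $L'$ has even degree.
\end{lemma}

\begin{proof}
Let $x$ be a bent arm type, and let $d(C)\in\{0,1,2\}$ be the number of arms of type $x$ in the corner $C$. The number of arms of type $x$ in $T$ is $\sum m(C)d(C)$, summed over the corners with $d(C)>0$. We first show this number is even.

If the block is reversible, then each copy has two arms of type $x$. Otherwise each copy has one such arm, and the block has no non-trivial symmetry by Lemma \ref{arm}. Then we can name the two sides of the block, consistently for all copies. The two tiles sharing a copy lie on opposite sides of it. Counting per tile, $T$ lies on the first side of as many copies as it lies on the second side of. So the number of copies is even.

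Next, a self-complementary corner cannot have $d(C)=1$. An isometry taking $C$ to $\bar C$ would preserve the only arm of type $x$, so it would be the identity by Lemma \ref{arm}. But the identity does not take a germ to its complement.

For a pair $C\ne\bar C$ with $d(C)>0$, we have $d(C)=d(\bar C)$, and Integrality Lemma gives $m(C)+m(\bar C)\equiv e(C)+e(\bar C)\pmod2$. Therefore $\sum_Ce(C)d(C)$ is even. The degree of $x$ is obtained by dropping the terms with $d(C)=2$, so it is even as well. At most one node of $L'$ is not a bent type, and its degree is even because the sum of all degrees is even.
\end{proof}

\begin{proposition}\label{three}
On the sphere, there are at most three classes of bent blocks.
\end{proposition}

\begin{proof}
By Lemmas \ref{connected} and \ref{rank}, we only need to exclude $\operatorname{rank}L'=3$. By \eqref{budget}, we have $2t+3t'\le11$, so $L'$ has at most five edges. By Parity Lemma, its edges are partitioned into cycles. So rank $3$ requires four or five edges.

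With four edges, the cycle space has dimension $1$, and the edges form a $4$-cycle. Then $t'=4$.

With five edges, the cycle space has dimension $2$, and the edges form two cycles with at most one common node. There is no loop, so their lengths are $3$ and $2$. Then $t=3$ and $t'=2$.

In both cases $2t+3t'=12$, a contradiction.
\end{proof}

Together with Proposition \ref{compose}, this proves part 1 of the Theorem.

\section{Motions and Symmetries}\label{motions}

\begin{proposition}\label{group}
Suppose there is no sliding arc, and there are $j$ classes of straight blocks. Then all isometries between tiles lie in a group generated by $n+1+j$ isometries.
\end{proposition}

\begin{proof}
Let $M$ be the graph on the $k$ arm types, with one edge for each essential corner type and one edge for each class of blocks, loops included. It is connected by the proof of Lemma \ref{connected}. It has at most $n+k$ edges, so at most $n+1$ of them lie outside a spanning tree.

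We choose a model arm $x^*$ of each type $x$. At the root of the tree, we take an arm of some tile. We then follow the tree, so that for each tree edge $xy$, the models $x^*,y^*$ are the two arms of a copy of the corresponding corner or block. For each other edge $xy$, we choose an isometry $h$ such that $x^*,hy^*$ are the two arms of such a copy. Let $\Gamma$ be generated by these $h$ and the reflections in the $j$ straight models. By Lemma \ref{arm}, $\Gamma$ contains all symmetries of the model arms.

Call an arm \emph{good} if it is in the $\Gamma$-orbit of a model. Any isometry taking a good arm to a good arm belongs to $\Gamma$. Suppose one arm of a copy of a block or an essential corner is good. Then an isometry from the chosen copy to this one belongs to $\Gamma$, so the other arm is good too. By Proposition \ref{compose}, the same conclusion holds for every corner of a tile. Going around each tile and crossing the shared blocks, we find that all arms in the tiling are good. An isometry between tiles takes arms to arms, so it belongs to $\Gamma$.
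\end{proof}

We have $n+1+j\le5+1+4$ on the sphere, and $n+1+j\le6+1+5$ in the plane. This proves part 3 of the Theorem.

Proposition \ref{splice} allows counting arguments for edge-to-edge tilings to be used on general tilings. Here is an instance.

\begin{proposition}
In a tiling of the sphere by $f\ge3$ congruent discs, suppose the tile is a polygon or there is no sliding arc. If the tile has a rotational symmetry of order $p\ge3$, then $(p,f)$ is $(3,4)$, $(3,8)$, $(3,20)$, $(4,6)$ or $(5,12)$.
\end{proposition}

\begin{proof}
The rotation group acts freely on $\pa T$ and preserves $V$. So $p$ divides every finite $m(C)$, and hence every $e(C)$. By $0<n\le5$, there is exactly one essential type $C$, and $e(C)=p$. Then every star of positive weight consists of $q=2\pi/s(C)\ge3$ copies of $C$. Now \eqref{avc} and \eqref{excess} give $\frac pq(q-2)=2-\frac4f$. The solutions with $p,q\ge3$ are those of the five Platonic solids.
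\end{proof}

\subsection*{Examples}

The $2$-layer earth map tiling by convex $a^2bc$-quadrilaterals in \cite{lqwx} is invariant under the rotations permuting the tiles at a pole, and under the half-turns about the midpoints of the $b$-edges and $c$-edges. Replace the edges by nearby smooth curves, keeping these symmetries. The tiles stay congruent, the cut points are the four corners, and there are three classes of bent blocks. So Proposition \ref{three} is sharp for every even $f\ge6$. The dodecahedron has $n=5$.

In the plane, take a generic curvilinear hexagon of type TCCTCC \cite{hk}. Two opposite sides are translates of each other, and the other four sides are centrally symmetric. Its periodic tiling has five classes of bent blocks and $n=6$.

Finally, tile the sphere by rotated copies of a curved lune. Let its side run from pole to pole through $k$ bent arcs of different lengths, separated by short straight pieces. At the middle of each straight piece on each side, remove a round disc of one fixed small radius, and use these discs as further tiles. The result has two prototiles. The $k$ arcs left on each side are glued only to their own rotated copies, so they are pairwise non-congruent bent blocks. Since $k$ is arbitrary, the Theorem has no analogue for two prototiles.

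\end{document}
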